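\documentclass[11pt]{amsart}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{statement}[thm]{Statement}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Div}{div}
\newcommand{\dd}{\mathrm{d}}

\begin{document}
\title[Payne--Philippin's problem on compact surfaces]
{Payne--Philippin's problem on compact surfaces:\\
a short proof of rigidity, and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider compact Riemannian surfaces with a first Steklov eigenfunction whose gradient has constant length on the boundary.
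Chen and Wu stated that such a surface is $\sigma$-homothetic to the flat disk or to a sufficiently long flat cylinder.
We give a short proof of this classification for topological disks and annuli, and for arbitrary surfaces when the eigenfunction has no critical point.
Without such a restriction the statement is false: we show that every connected compact surface with boundary, orientable or not, carries a metric with an eigenfunction of this kind.
The resulting characterization of geodesic disks in the plane, the hyperbolic plane and the hemisphere is nevertheless true, and we prove it for domains of any connectivity.
\end{abstract}

\maketitle

\section{Introduction}\label{sect-intro}
An elliptic equation with one boundary condition too many can usually be solved only on very special domains.
The model result is due to Serrin \cite{Ser71}: the ball is the only smooth bounded Euclidean domain on which the solution of $\Delta u=-1$ with zero boundary values has constant normal derivative.

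Here we are concerned with a question of this type for the Steklov problem.
Throughout, $\Omega$ is a smooth, connected, compact Riemannian surface with nonempty boundary and outward unit normal $\nu$.
Its Steklov eigenvalues
\[
0=\sigma_0<\sigma_1\le\sigma_2\le\cdots
\]
are the numbers $\sigma$ for which some nonzero harmonic function satisfies $\partial_\nu u=\sigma u$ on $\partial\Omega$; see the surveys \cite{GP17,CGGS24}.
Payne and Philippin \cite{PP91} asked when an eigenfunction can have a gradient of constant length on the boundary.
For the first nonzero eigenvalue this is the problem
\begin{equation}\label{PP}
\left\{
\begin{aligned}
\Delta u&=0 && \text{ in } \Omega,\\
\partial_{\nu}u&=\sigma_1 u && \text{ on } \partial\Omega,\\
|\nabla u|&=c && \text{ on } \partial\Omega,
\end{aligned}\right.\tag{PP-I}
\end{equation}
in which the constant $c$ is not prescribed.
As in \cite{CW25}, we call $\Omega$ \emph{solvable} if \eqref{PP} has a solution $u\not\equiv0$.

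\begin{thm}[{\cite[Theorem 1]{PP91}}]\label{thm-PP}
The solvable simply connected domains of $\mathbb{R}^2$ are exactly the round disks.
\end{thm}

Alessandrini and Magnanini \cite{AM94} showed that the analogue for higher eigenvalues fails.
Lee and Seo treated surfaces under sign conditions on the curvature and on the Hessian of $u$; see \cite[Theorem 1.3]{CW25} for their result.
More recently, Chen and Wu \cite{CW25} proposed a classification of all solvable surfaces.
It is formulated in terms of the following equivalence relation of Fraser and Schoen.

\begin{defn}[\cite{FS16}]
A \emph{$\sigma$-homothety} is a conformal diffeomorphism $\Phi\colon\Omega_1\to\Omega_2$ whose conformal factor is constant on $\partial\Omega_1$.
If there is one, we write $\Omega_1\sim\Omega_2$.
\end{defn}

\noindent\textbf{Notations:}
\begin{itemize}
\item $\mathbb{D}$: the closed unit disk in $\mathbb{C}$, with coordinate $z=x+\mathrm{i}y$.
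\item $\mathbb{A}_T$: the product $[-T,T]\times(\mathbb{R}/2\pi\mathbb{Z})$, with metric $\dd t^2+\dd\theta^2$.
\item $T_1$: the positive root of $T\tanh T=1$.
\item $L(\Gamma)$: the length of a curve $\Gamma$.
\end{itemize}

\begin{statement}[{\cite[Theorem 1.6]{CW25}}]\label{st-CW}
A surface $\Omega$ is solvable exactly when $\Omega\sim\mathbb{D}$ or $\Omega\sim\mathbb{A}_T$ with $T\ge T_1$.
\end{statement}

Chen and Wu also describe all solutions on these surfaces.
Our aim is a simpler proof of their result.
However, \emph{Statement~\ref{st-CW} is false in this generality}, so it cannot be proved as it stands.
The argument in \cite{CW25} starts from the assertion that first Steklov eigenfunctions have no critical points \cite[Lemma 2.2]{CW25}.
This holds on simply connected surfaces but not in general, as Battaglia, Pistoia and Provenzano \cite{BPP24} had observed.
For instance, $\cosh t\cos\theta$ is a first eigenfunction of $\mathbb{A}_T$ when $T\le T_1$, and it has two saddle points.

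Our two main results decide Statement~\ref{st-CW} for every topological type.
The first proves it for disks and annuli with no assumption on critical points.
It also covers the situation actually treated in \cite{CW25}, which is condition (b) below.

\begin{thm}\label{thm-main}
The following conditions on $\Omega$ are equivalent.
\begin{enumerate}
\item[(a)] $\Omega$ is solvable and is homeomorphic to a disk or an annulus.
\item[(b)] Problem \eqref{PP} has a solution without critical points.
\item[(c)] There is a $\sigma$-homothety $\Phi$ from $\Omega$ onto $\mathbb{D}$, or onto $\mathbb{A}_T$ with $T\ge T_1$.
\end{enumerate}
When they hold, the solutions of \eqref{PP} form a linear space.
For the disk it is the whole first eigenspace, with basis $\Phi^*x,\Phi^*y$.
For the cylinder it is the line spanned by $\Phi^*t$.
\end{thm}

The second shows that Statement~\ref{st-CW} fails for each of the remaining types, beginning with the M\"obius band and the pair of pants.

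\begin{thm}\label{thm-counter}
Every smooth connected compact surface with nonempty boundary, orientable or not, has a smooth metric for which it is solvable.
\end{thm}

Chen and Wu deduce the next result from Statement~\ref{st-CW} \cite[Theorem 1.8 and Corollary 1.10]{CW25}.
We give a proof that does not depend on that statement.

\begin{thm}\label{thm-space-forms}
A smooth connected compact domain in $\mathbb{R}^2$, in $\mathbb{H}^2$ or in a closed hemisphere of $\mathbb{S}^2$ is solvable if and only if it is a geodesic disk.
\end{thm}

\begin{rem}
(1) The idea behind Theorem~\ref{thm-main} is that the two boundary conditions form an ordinary differential equation.
It forces $\sigma_1L(\Gamma)\ge2\pi$ on every boundary circle $\Gamma$ where $u$ is not constant.
In genus zero, Weinstock's test functions \cite{Wei54} give the opposite inequality.

(2) The proof in \cite{CW25} uses the critical point lemma, a Bochner-type identity for $\log|\nabla u|$, a computation of the normal derivative of that function in Fermi coordinates, the Gauss--Bonnet formula, and Weinstock's theorem.
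For disks and annuli we keep only the last of these, and we include its proof.
Condition (b) costs one application of the Poincar\'e--Hopf theorem.
\end{rem}

The plan is the following.
Sect.~\ref{sect-pre} collects standard facts and solves the boundary equation.
Theorem~\ref{thm-main} is proved in Sects.~\ref{sect-simply} and \ref{sect-surfaces}, and Theorem~\ref{thm-space-forms} in Sect.~\ref{sect-space-forms}.
Sect.~\ref{sect-counter} contains the counterexamples and depends only on Sect.~\ref{sect-basic}.

\section{Preliminaries}\label{sect-pre}

\subsection{Standard facts}\label{sect-basic}
For $f\in H^1(\Omega)$ with $\int_{\partial\Omega}f=0$, the variational principle gives
\begin{equation}\label{eq-var}
\sigma_1\int_{\partial\Omega}f^2\le\int_\Omega|\nabla f|^2,
\end{equation}
with equality only on the first eigenspace.
In the other direction we use the min-max principle:
if $\delta\int_{\partial\Omega}f^2\le\int_\Omega|\nabla f|^2$ for all smooth $f$ in the common kernel of $k$ linear functionals, then $\sigma_k\ge\delta$.

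By uniformization, a smooth Riemannian disk is conformally diffeomorphic to $\mathbb{D}$, and a smooth Riemannian annulus to some $\mathbb{A}_T$, by maps that are smooth up to the boundary.

Harmonic functions and the Dirichlet integral are conformally invariant.
A $\sigma$-homothety multiplies $\partial_\nu u$ and $|\nabla u|$ on the boundary by one constant.
It therefore preserves the first eigenspace and the set of solutions of \eqref{PP}.

\begin{ex}[cf.~{\cite[Sect.~1.3]{GP17}}]\label{ex-models}
We have $\sigma_1(\mathbb{D})=1$, and the first eigenspace consists of the functions $ax+by$.
All of them solve \eqref{PP}.

On $\mathbb{A}_T$, separation of variables gives the nonzero eigenvalues $1/T$, with eigenfunction $t$, and $k\tanh kT$, $k\coth kT$ for $k\ge1$.
Thus $\sigma_1=\min\{1/T,\tanh T\}$.
Since $|\nabla t|=1$, the function $t$ solves \eqref{PP} if and only if $T\ge T_1$.
\end{ex}

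\subsection{Boundary values of a solution}
A nontrivial solution has $c>0$, since otherwise it would vanish on $\partial\Omega$.
After multiplying the metric and the solution by constants, we may assume $\sigma_1=c=1$.
We then call the solution \emph{normalized}.
A prime denotes the derivative with respect to arc length $s$ on $\partial\Omega$.

\begin{lem}\label{lem-ode}
Let $u$ be a normalized solution and $\Gamma$ a component of $\partial\Omega$.
Then either $u|_\Gamma$ is one of the constants $\pm1$, or $u|_\Gamma=\cos s$ for a suitable origin of $s$.
In the second case $L(\Gamma)\ge2\pi$.
\end{lem}

\begin{proof}
The boundary conditions give $u^2+(u')^2=1$, and hence $u'(u''+u)=0$.
On the open subset of $\Gamma$ where $u''+u\neq0$ we have $u'=0$, so $u''=0$ and $u=\pm1$.
The continuous function $u''+u$ therefore takes values in $\{0,\pm1\}$ and is constant on $\Gamma$.
If the constant is nonzero, we are in the first case.
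If it is zero, then $u=\cos(s-s_0)$, and $L(\Gamma)$ is a period of the cosine.
\end{proof}

The same alternative appears in \cite[Propositions 3.3 and 4.4]{CW25} as a formula for $\partial_\nu\log|\nabla u|$, also proved by continuity.
For simply connected plane domains, the relation $\sigma L(\partial\Omega)\in2\pi\mathbb{N}$ goes back to \cite{AM94}.

\section{The case of simply connected surfaces}\label{sect-simply}
We prove a statement that covers the disk and will also serve for multiply connected surfaces.
By \emph{genus zero} we mean diffeomorphic to a plane domain.

\begin{thm}\label{thm-disk}
Let $\Omega$ have genus zero.
If a solution of \eqref{PP} is nonconstant on some component $\Gamma$ of $\partial\Omega$, then $\Omega\sim\mathbb{D}$.
\end{thm}

\begin{proof}
Normalize the solution.
We use the test functions of Szeg\H{o} and Weinstock \cite{Sze54,Wei54}.
Fill in the boundary circles other than $\Gamma$, if any, with disks, extend the metric, and uniformize.
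This gives a conformal embedding $\Phi\colon\Omega\to\mathbb{D}$ with $\Phi(\Gamma)=\partial\mathbb{D}$.
The map
\[
\mathbb{D}\ni a\longmapsto\frac{1}{L(\partial\Omega)}\int_{\partial\Omega}\frac{\Phi+a}{1+\bar a\Phi}
\]
is continuous by dominated convergence and is the identity on $\partial\mathbb{D}$, so it vanishes at an interior point.
Composing $\Phi$ with the corresponding automorphism of $\mathbb{D}$, we may assume $\int_{\partial\Omega}\Phi=0$.

Now Lemma~\ref{lem-ode}, together with \eqref{eq-var} for the real and imaginary parts of $\Phi$, gives
\[
2\pi\le L(\Gamma)\le\int_{\partial\Omega}|\Phi|^2\le\int_\Omega|\nabla\Phi|^2=2\Area\Phi(\Omega)\le2\pi .
\]
Equality holds throughout.
The last equality shows that the compact set $\Phi(\Omega)$ is all of $\mathbb{D}$.
Equality in \eqref{eq-var} shows that $\partial_\nu\Phi=\Phi$ on $\partial\Omega$.
So the conformal factor of $\Phi$ on the boundary is $|\partial_\nu\Phi|=1$.
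\end{proof}

\begin{cor}\label{cor-disk}
If $\Omega$ is simply connected and solvable, then $\Omega\sim\mathbb{D}$.
\end{cor}

\begin{proof}
The boundary is a single circle.
On it a nontrivial solution has mean zero and does not vanish identically, so it is nonconstant.
\end{proof}

\section{The case of multiply connected surfaces}\label{sect-multiply}

\subsection{Riemannian surfaces}\label{sect-surfaces}
We first treat the annulus and then finish the proof of Theorem~\ref{thm-main}.

\begin{prop}\label{prop-annulus}
Let $\Phi\colon\Omega\to\mathbb{A}_T$ be a conformal diffeomorphism, and let $u$ be a nontrivial solution of \eqref{PP} on $\Omega$.
Then $\Phi$ is a $\sigma$-homothety, $u$ is a multiple of $\Phi^*t$, and $T\ge T_1$.
\end{prop}

\begin{proof}
Normalize $u$.
By Theorem~\ref{thm-disk} it is constant on each boundary circle.
By Lemma~\ref{lem-ode} and $\int_{\partial\Omega}u=0$, the two constants are $1$ and $-1$.

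We conclude as in \cite[Proposition 4.5]{CW25}.
Use $\Phi$ to write the metric as $\rho^2(\dd t^2+\dd\theta^2)$.
Uniqueness for the Dirichlet problem gives $u=\pm t/T$, and then $|\nabla u|=1$ means that $\rho=1/T$ on $\partial\Omega$.
Thus $\Phi$ is a $\sigma$-homothety and $t$ solves \eqref{PP} on $\mathbb{A}_T$.
Example~\ref{ex-models} gives $T\ge T_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Corollary~\ref{cor-disk} and Proposition~\ref{prop-annulus} prove (a)$\Rightarrow$(c), and Example~\ref{ex-models} proves (c)$\Rightarrow$(b).
The description of the solutions follows from Example~\ref{ex-models} and Proposition~\ref{prop-annulus}.

For (b)$\Rightarrow$(a) we use the Poincar\'e--Hopf theorem in this form:
if a vector field has no zeros in $\Omega$ and is written locally along $\partial\Omega$ as $\cos\phi\,\nu-\sin\phi\,\partial_s$, then
\[
2\pi\chi(\Omega)=\int_{\partial\Omega}\phi'.
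\]
(Reversing $s$ does not change $\phi'$, so the formula passes from the orientable double cover to a non-orientable $\Omega$.)
For a normalized solution without critical points, $\nabla u=u\,\nu+u'\,\partial_s$ on $\partial\Omega$.
In the two cases of Lemma~\ref{lem-ode} we have $\phi'=0$ and $\phi'=1$, respectively.
Hence $\chi(\Omega)\ge0$; compare \cite[Eq.~(4.1)]{CW25} and the index formulas in \cite{BPP24}.
If $\chi(\Omega)>0$, then $\Omega$ is a disk.
If $\chi(\Omega)=0$, then $u$ equals $1$ or $-1$ on each boundary circle.
Since its boundary mean is zero, there are at least two circles, and $\Omega$ is an annulus.
\end{proof}

\subsection{Domains in space forms}\label{sect-space-forms}
In view of Theorem~\ref{thm-disk}, the main point is to exclude solutions that are locally constant on the boundary.
The classical Rellich--Pohozaev identity does this; see \cite[Corollary 4.4]{FRS26} for the same identity on ring-shaped domains.

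\begin{proof}[Proof of Theorem~\ref{thm-space-forms}]
Let $K\in\{0,\pm1\}$ be the curvature.
Represent $\Omega$ as a plane domain with metric $\rho^2|\dd z|^2$, where $\rho=2/(1+K|z|^2)$.
Here $|z|<1$ on $\Omega$ if $K=-1$, and $|z|\le1$ if $K=1$.
A geodesic disk is isometric to some $\{|z|\le r\}$, so it is $\sigma$-homothetic to $\mathbb{D}$ and solvable.

Conversely, let $u$ be a nontrivial solution, and suppose it is locally constant on $\partial\Omega$.
In this paragraph, gradients, normals and integrals are Euclidean.
The field $2\langle z,\nabla u\rangle\nabla u-|\nabla u|^2z$ is divergence free because $u$ is harmonic.
On the boundary $\nabla u$ is normal and has length $c\rho$, so the normal component of the field is $c^2\rho^2\langle z,\nu\rangle$.
Therefore
\[
0=\int_{\partial\Omega}\rho^2\langle z,\nu\rangle=\int_\Omega\Div(\rho^2z)
=\int_\Omega2\rho^2\,\frac{1-K|z|^2}{1+K|z|^2}>0 ,
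\]
which is absurd.
Theorem~\ref{thm-disk} now gives $\Omega\sim\mathbb{D}$.

Thus $\Omega$ is isometric to $(\mathbb{D},e^{2w}|\dd z|^2)$, where $w_{xx}+w_{yy}=-Ke^{2w}$ and $w$ equals a constant $w_0$ on $\partial\mathbb{D}$.
If $K\le0$, the maximum principle gives uniqueness for this Dirichlet problem, so $w$ is radial.
If $K=1$, then $w-w_0$ is strictly superharmonic, hence positive in the interior.
It is again radial, by the theorem of Gidas, Ni and Nirenberg \cite[Theorem 1]{GNN79}: a $C^2$ solution of $\Delta v+F(v)=0$ on a closed ball, with $F\in C^1$, is radial if it is positive inside and zero on the boundary.
In all cases the radii of $\mathbb{D}$ are geodesics of one length issuing from one point in all directions.
So $\Omega$ is a geodesic disk.
\end{proof}

\begin{rem}
Theorem~\ref{thm-main} also applies to all domains of $\mathbb{S}^2$ with one or two boundary circles.
We do not decide whether a spherical domain with three or more boundary circles, contained in no hemisphere, can be solvable.
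Such domains are excluded in \cite[Theorem 1.9]{CW25}, but by an appeal to Statement~\ref{st-CW}.
\end{rem}

\section{Solvable surfaces of arbitrary topology}\label{sect-counter}
Theorem~\ref{thm-counter} is the union of Propositions~\ref{prop-many} and \ref{prop-one} below.
Both constructions use familiar devices: a long cylinder to produce a small eigenvalue, and the regluing of slits from the theory of flat surfaces.

\subsection{Disconnected boundary}

\begin{prop}\label{prop-many}
A connected compact surface $M$ with at least two boundary circles has a solvable metric.
\end{prop}

\begin{proof}
Let $\Gamma$ be one boundary circle and $\Gamma'$ the union of the others.
Take any metric $g_0$, and let $h$ be the harmonic function equal to $0$ on $\Gamma$ and to $1$ on $\Gamma'$.
By Hopf's lemma, $\partial_\nu h<0$ on $\Gamma$ and $\partial_\nu h>0$ on $\Gamma'$.
We can therefore choose a smooth metric $g$, conformal to $g_0$, that equals $|\dd h|_{g_0}^2\,g_0$ near $\partial M$.
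For this metric $h$ is still harmonic, and $|\nabla h|=1$ near $\partial M$.
In a collar of $\Gamma$ we have $g=\dd h^2+(*\dd h)^2$, where $*\dd h$ is closed.
So a small collar is a Riemannian product $[0,\epsilon)\times\Gamma$ with first coordinate $h$.

For $\ell\ge1$, attach the product $[-\ell,0]\times\Gamma$ along $\Gamma$, and extend $h$ as the first coordinate.
The result is a smooth Riemannian surface $\Omega_\ell$, diffeomorphic to $M$, with boundary $\Gamma'\cup\Gamma_\ell$, where $\Gamma_\ell=\{-\ell\}\times\Gamma$.
The harmonic function $u=h+(\ell-1)/2$ satisfies
\[
u=\frac{\ell+1}{2},\quad \nabla u=\nu\quad\text{on }\Gamma',
\qquad\qquad
u=-\frac{\ell+1}{2},\quad \nabla u=-\nu\quad\text{on }\Gamma_\ell .
\]
It is thus a Steklov eigenfunction with eigenvalue $2/(\ell+1)$, and $|\nabla u|=1$ on the boundary.

It remains to see that this eigenvalue is $\sigma_1$ for large $\ell$.
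The two connected pieces $M$ and $[-\ell,1-\ell]\times\Gamma$ have disjoint interiors, and up to isometry they do not depend on $\ell$.
The trace and Poincar\'e inequalities on these pieces give a constant $\delta>0$, independent of $\ell$, such that
\[
\delta\int_{\partial\Omega_\ell}f^2\le\int_{\Omega_\ell}|\nabla f|^2
\qquad\text{whenever}\qquad
\int_{\Gamma'}f=\int_{\Gamma_\ell}f=0 .
\]
By min-max, $\sigma_2(\Omega_\ell)\ge\delta$.
Once $2/(\ell+1)<\delta$, the positive eigenvalue $2/(\ell+1)$ lies below $\sigma_2$ and must be $\sigma_1$.
\end{proof}

\subsection{Connected boundary}

\begin{prop}\label{prop-one}
A connected compact surface with one boundary circle has a solvable metric.
\end{prop}

We shall add handles or cross-caps to $\mathbb{D}$ in such a way that $x$ remains a first eigenfunction.
Put $I=\mathbb{D}\cap\{x=0\}$ and $H_\pm=\mathbb{D}\cap\{\pm x\ge0\}$.

\begin{lem}\label{lem-half}
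Let $H$ be one of the half-disks $H_\pm$, and let $C=H\cap\partial\mathbb{D}$.
If $f\in H^1(H)$ and $\int_If=0$, then $\int_Cf^2\le\int_H|\nabla f|^2$.
\end{lem}

\begin{proof}
Let $Q(f,\varphi)=\int_H\langle\nabla f,\nabla\varphi\rangle-\int_Cf\varphi$.
On $H_\pm$, Green's formula gives $Q(\varphi,x)=\mp\int_I\varphi$ for every $\varphi\in H^1(H)$.
Hence $Q(f,x)=Q(x,x)=0$, and adding a multiple of $x$ to $f$ does not change $Q(f,f)$.
Since $\int_Cx\ne0$, we may assume $\int_Cf=0$.
Now apply \eqref{eq-var} on $\mathbb{D}$, where $\sigma_1=1$, to the even reflection of $f$ across $I$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-one}]
Slit $\mathbb{D}$ along finitely many disjoint closed segments in the interior of $I$.
Each slit opens a hole, bounded by a left and a right bank.
We close the holes in one of two ways.
\begin{enumerate}
\item[(C)] Glue the left bank of a slit to its right bank by the reflection that exchanges the ends of the segment.
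This identifies antipodal points on the boundary of the hole, so it adds a cross-cap.
\item[(H)] Take two slits of equal length, and glue the left bank of each to the right bank of the other by a vertical translation.
This joins the two holes and preserves orientability, so it adds a handle.
\end{enumerate}
By the classification of surfaces, every connected compact surface $\Omega$ with one boundary circle arises in this way.

All gluing maps have the form $(x,y)\mapsto(x,\pm y+\mathrm{const})$.
Hence $x$ is a continuous function on $\Omega$.
Away from the ends of the slits, the flat metric descends smoothly and $x$ is harmonic.
The ends are identified in pairs, and each pair gives a cone point of angle $4\pi$.
Around such a point there is a complex coordinate $\zeta$ in which the metric is $4|\zeta|^2|\dd\zeta|^2$.
We use $\zeta$ as a chart and replace the factor $4|\zeta|^2$ near $\zeta=0$ by a smooth positive one.
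This makes $\Omega$ a smooth Riemannian surface that agrees with $\mathbb{D}$ near its boundary.
The bounded function $x$ is harmonic on all of $\Omega$, by the removable singularity theorem.
It satisfies $\partial_\nu x=x$ and $|\nabla x|=1$ on $\partial\Omega$.

It remains to prove $\sigma_1(\Omega)\ge1$.
A smooth function $f$ on $\Omega$ pulls back to continuous functions $f_\pm$ on $H_\pm$.
They belong to $H^1(H_\pm)$, by conformal invariance of the Dirichlet integral.
The gluing maps preserve length, so $\int_If_+=\int_If_-$.
Under the \emph{single} linear condition $\int_If_+=0$, Lemma~\ref{lem-half} therefore applies to both halves and gives
\[
\int_{\partial\Omega}f^2\le\int_{H_+}|\nabla f_+|^2+\int_{H_-}|\nabla f_-|^2=\int_\Omega|\nabla f|^2 .
\]
By min-max, $\sigma_1(\Omega)\ge1$.
Thus $\sigma_1(\Omega)=1$, and $x$ solves \eqref{PP}.
\end{proof}

\begin{ex}
The case of one cross-cap can be written in closed form.
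Fix $R>2$, put $z=(w-w^{-1})/R$, and let $\Omega$ be the quotient of $\{w\in\mathbb{C}\setminus\{0\}:|z|\le1\}$ by the involution $w\mapsto-1/\bar w$, which sends $z$ to $\bar z$.
The part where $|w|>1$ is mapped conformally by $z$ onto $\mathbb{D}$ slit along $[-2\mathrm{i}/R,2\mathrm{i}/R]$.
On $|w|=1$ the involution is the gluing (C).
So $\Omega$ is a M\"obius band, and $u=\Real z$ solves \eqref{PP} for every smooth conformal metric that equals $|\dd z|^2$ near the boundary.
In agreement with Theorem~\ref{thm-main}, this solution has a critical point, represented by $w=\pm\mathrm{i}$.
\end{ex}

\end{document}
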